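\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bC}{\overline{\mathcal C}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\um}{\underline{m}}
\newcommand{\la}{\lambda}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cab}{\operatorname{cab}}
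\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Hochschild cohomology of Hecke algebras]
{Frobenius map for the Hochschild cohomology of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative norm makes the direct sum of the Hochschild cohomology groups of the Hecke algebras of type $A$ into a graded commutative algebra. For a generic parameter, Wan and Wang identified its degree zero part with the ring of symmetric functions. We determine the whole algebra, over every commutative $\Q$-algebra and for every invertible parameter: it is the cohomology of an explicit Koszul complex over the symmetric functions. Over a local ring of residue characteristic $p$ and quantum characteristic $e$ we obtain a similar isomorphism in ranks less than $pe$, a bound which cannot be improved in general. The main tool is a spanning theorem of Geck--Pfeiffer type for Hochschild homology, valid over any commutative ring.
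\end{abstract}

\maketitle

\section{Introduction}

The classical Frobenius map identifies the sum of the centers of the symmetric group algebras, under the induction product, with the ring of symmetric functions. Wan and Wang \cite{WW} deformed it to the Hecke algebras $\cH_n$. Building on work of Geck--Rouquier \cite{GR}, Jones \cite{Jo} and Lascoux \cite{La}, they showed that over the field $\C(v)$ the relative norm makes $\mc Z=\bigoplus_n\mc Z(\cH_n)$ a polynomial algebra. They also gave an algebra isomorphism $\Psi$ from $\mc Z$ to the ring of symmetric functions, which takes the class elements to modified monomial functions $\um_\la$.

The center is the degree zero part of the Hochschild cohomology $\HH^\bullet(\cH_n)$. The higher groups vanish over $\C(v)$, but they do not vanish at a root of unity or over the ring $\Q[v,v^{-1}]$. Over a field they have been studied in \cite{BE,ES,SS}, and for $v=1$ in \cite{BKL}. Over a field of characteristic zero their dimensions can be read off from the known derived equivalences between blocks and wreath products \cite{CK,CR,Ev,EK}. These equivalences treat one block and one value of $v$ at a time, and they do not describe the relative norm.

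Our aim is to extend the isomorphism $\Psi$ to the algebra
$$
\mc Z^\bullet=\bigoplus_{n\ge0}\HH^\bullet(\cH_n),
$$
whose product is again given by the relative norm, and to do so for all values of $v$ at once. Let $\Phi_e$ be the $e$th cyclotomic polynomial, and for $n\ge2$ and $i\ge1$ set
\begin{equation}\label{eq:delta}
\delta_{n,i}=\frac{v^n-1}{v-1}\prod_{\substack{e\mid n,\ e\ge2\\ (e-1)\mid i}}\Phi_e(v).
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that for every commutative $\Q$-algebra $R$ and every $v\in R^\times$ there is an isomorphism of bigraded algebras
$$
\Psi^\bullet:\mc Z^\bullet\longrightarrow
H^\bullet\big(\uL_R[\xi_{n,i},\,y_{n,i}\mid n\ge2,\ i\ge1],\ d\big),
\qquad d\xi_{n,i}=\delta_{n,i}\,y_{n,i}.
$$
Here $\uL_R$ is the ring of symmetric functions with basis $\{\um_\la\}$, and $\xi_{n,i}$, $y_{n,i}$ are free graded commutative variables of rank $n$ and of degrees $2i-1$, $2i$. For $R=\C(v)$ all $\delta_{n,i}$ are invertible and the statement reduces to that of \cite{WW}. Over any field of characteristic zero it shows that $\mc Z^\bullet$ is free graded commutative. Over $\Q[v,v^{-1}]$ it gives all elementary divisors of all $\HH^a(\cH_n)$. To our knowledge, neither the product nor these modules had been determined before.

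We now describe the method. Replacing each strand of a Coxeter element of $\fS_m$ by $b$ parallel strands gives a cabling map $\HH_\bullet(\cH_b)\to\HH_\bullet(\cH_{bm})$. We prove, over any commutative ring, that $\HH_\bullet(\cH_n)$ is spanned by classes from proper parabolic subalgebras together with cables for which $b=1$ or $\Phi_b(v)$ is not invertible (Theorem~\ref{thm:span}). This is an analogue in all degrees of the description of the cocenter by Ram and Geck--Pfeiffer \cite{Ram,GP}. Combined with a Hopf algebra structure on the Hochschild complexes and a dimension count, it shows that near a primitive $e$th root of unity, cabling identifies the generators of rank $em$ and positive degree with those of rank $e$. The latter can be computed directly. The theorem of \cite{WW} is used for the degree zero part.

The argument is not confined to characteristic zero. Over any local ring of residue characteristic $p$ and quantum characteristic $e$, it yields a canonical Frobenius isomorphism in ranks $n<pe$ (Theorem~\ref{thm:local}). That statement can fail for $n=pe$. In ranks $n\ge pe$ we prove the spanning theorem and show that $\uL_R$ is a tensor factor of $\mc Z^\bullet$, but we do not determine the other factor.

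The paper is organized as follows. Section~\ref{sec:complex} constructs the product on $\mc Z^\bullet$ as part of a Hopf algebra structure. Section~\ref{sec:cable} defines the cabling maps and proves the spanning theorem. Local rings are treated in Section~\ref{sec:local}. In Section~\ref{sec:Psi} we compute the generators of rank $e$, prove the main theorem, and work out its specializations.

\section{Hochschild complexes of Hecke algebras}\label{sec:complex}

\subsection{The Hecke algebra $\cH_n$}
Let $R$ be a commutative ring and $v\in R^\times$. Tensor products and Hochschild (co)homology are taken over $R$. The Hecke algebra $\cH_n=\cH_{n,R}$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-v)(T_i+1)=0$. It has a basis $\{T_w\mid w\in\fS_n\}$. The form $\tau(T_w)=\delta_{w,1}$ is symmetrizing, with dual basis $T_w^\vee=v^{-\ell(w)}T_{w^{-1}}$.

All compositions have positive parts. For a composition $\beta$ of $n$, let $\cH_\beta$ be the parabolic subalgebra and $\mc D_\beta$ the set of minimal representatives for $\fS_n/\fS_\beta$. Let $\pi_\beta:\cH_n\to\cH_\beta$ be the bimodule projection which kills $T_w$ for $w\notin\fS_\beta$. Then
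\begin{equation}\label{eq:dual}
h=\sum_{w\in\mc D_\beta}T_w\,\pi_\beta(T_w^\vee h)
=\sum_{w\in\mc D_\beta}\pi_\beta(hT_w)\,T_w^\vee\qquad(h\in\cH_n).
\end{equation}
Hence, for $z\in\mc Z(\cH_\beta)$, the element
\begin{equation}\label{eq:casimir}
\sum_{w\in\mc D_\beta}T_wz\otimes T_w^\vee\in\cH_n\otimes_{\cH_\beta}\cH_n
\end{equation}
commutes with $\cH_n$. Its image under multiplication is the relative norm $\mc N_\beta(z)$ of \cite{Jo}.

Suppose $\beta$ has $d$ parts and $\sigma\in\fS_d$. Let $\sigma\beta$ be the composition with $\beta_i$ in position $\sigma(i)$. The \emph{block permutation} $w(\sigma,\beta)\in\fS_n$ maps the $i$th block of $\beta$ increasingly onto the $\sigma(i)$th block of $\sigma\beta$. Conjugation by $T_{w(\sigma,\beta)}$ maps $\cH_\beta$ onto $\cH_{\sigma\beta}$ by permuting the tensor factors. Moreover
\begin{equation}\label{eq:block}
w(\sigma_1\sigma_2,\beta)=w(\sigma_1,\sigma_2\beta)\,w(\sigma_2,\beta),
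\end{equation}
and the lengths on the right add up whenever $\ell(\sigma_1\sigma_2)=\ell(\sigma_1)+\ell(\sigma_2)$.

\subsection{The Frobenius map in degree zero}
Let $\mc P_n$ be the set of partitions of $n$, and let $w_\la$ be a Coxeter element of $\fS_\la$. The classes of $T_{w_\la}$, $\la\in\mc P_n$, form a basis of $\HH_0(\cH_n)=\cH_n/[\cH_n,\cH_n]$; see \cite[\S8.2]{GP}. The Geck--Rouquier elements $f_\la^*$ form the basis of $\mc Z(\cH_n)$ dual to it under $\tau$. In the ring of symmetric functions over $\C(v)$ put
$$
\um_\la=(v-1)^{\ell(\la)}m_\la\Big(\frac{x}{v-1}\Big),
$$
where the substitution divides the $r$th power sum by $v^r-1$. The $\Z[v,v^{-1}]$-span $\uL$ of the $\um_\la$ is a subring. We write $\uL_R$ for its base change to $R$.

\begin{theorem}\cite{WW}\label{thm:WW}
Equip $\bigoplus_n\mc Z(\cH_n)$ with the product $z\circ z'=\mc N_{(m,n)}(z\otimes z')$. Then $\Psi:f_\la^*\mapsto\um_\la$ is an algebra isomorphism onto $\uL_R$.
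\end{theorem}

This is proved in \cite{WW} over $\C(v)$. Since the structure constants on both sides lie in $\Z[v,v^{-1}]$, it holds over every $R$.

\subsection{The Hopf algebra $\mc C$}
Let $\mathsf K$ be the homotopy category of nonnegatively graded chain complexes of finitely generated projective $R$-modules. It is symmetric monoidal, with the usual signs. It is closed under direct summands in the derived category of $R$, so its idempotents split. We write $X^\vee$ for the cochain complex dual to $X$.

Let $C(A,M)$ denote the Hochschild chain complex of an algebra $A$ with coefficients in a bimodule $M$, and let $C(A)=C(A,A)$. Our algebras are free of finite rank over $R$. The shuffle map identifies $C(A)\otimes C(A')$ with $C(A\otimes A')$ in $\mathsf K$, compatibly with the symmetry. An $(A,B)$-bimodule $M$ which is finitely generated projective over $B$ defines a trace morphism $t_M:C(A)\to C(B)$ in $\mathsf K$. It depends only on the isomorphism class of $M$, it is compatible with external tensor products, and
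$$
t_{M\oplus M'}=t_M+t_{M'},\qquad t_{M\otimes_BN}=t_N\,t_M;
$$
see \cite[\S\S1.2, 4.2]{Lo} and \cite[\S2]{Ke}.

Set $\mc C=\bigoplus_{n\ge0}\mc C_n$ with $\mc C_n=C(\cH_n)$. We regard $\mc C$ as a graded object of $\mathsf K$ and call $n$ the \emph{rank}. The word \emph{degree} refers to (co)homological degree. Viewing $\cH_{m+n}$ as an $(\cH_{(m,n)},\cH_{m+n})$-bimodule and as an $(\cH_{m+n},\cH_{(m,n)})$-bimodule, we get
$$
\mu:\mc C_m\otimes\mc C_n\to\mc C_{m+n},\qquad
\Delta:\mc C_{m+n}\to\mc C_m\otimes\mc C_n .
$$
The first map is simply induced by the inclusion of algebras. The next argument follows Zelevinsky's treatment of Grothendieck groups \cite{Ze}; compare also \cite{ABL}.

\begin{proposition}\label{prop:hopf}
$(\mc C,\mu,\Delta)$ is a connected graded Hopf algebra in $\mathsf K$, which is commutative and cocommutative.
\end{proposition}

\begin{proof}
Each axiom follows from an isomorphism of bimodules. For associativity and coassociativity, both sides are given by $\cH_{l+m+n}$ with one action restricted to $\cH_{(l,m,n)}$. For commutativity and cocommutativity, multiply by $T_w$, where $w$ interchanges the two blocks. If $m+n=m'+n'$, the double coset decomposition of $\cH_{m+n}$ as an $(\cH_{(m,n)},\cH_{(m',n')})$-bimodule is
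$$
\cH_{m+n}\cong\bigoplus\ \cH_{(m,n)}\otimes_{\cH_a\otimes\cH_b\otimes\cH_c\otimes\cH_d}T_w\cH_{(m',n')}.
$$
The sum is over $a,b,c,d\ge0$ with $a+b=m$, $c+d=n$, $a+c=m'$, and $w$ interchanges the two middle blocks. This is the compatibility of $\mu$ and $\Delta$. Since $\mc C_0\cong R$, the antipode exists by the usual recursion.
\end{proof}

\subsection{The algebra $\mc Z^\bullet$}
The form $\tau$ identifies $\mc C_n^\vee$ with the Hochschild cochain complex of $\cH_n$.

\begin{definition}
Let $\mc Z^\bullet=\mc Z_R^\bullet=\bigoplus_n\HH^\bullet(\cH_n)$, with the product $\circ$ induced by the dual of $\Delta$.
\end{definition}

By Proposition~\ref{prop:hopf}, this product is associative, and it is graded commutative with respect to the degree. It extends the product of Theorem~\ref{thm:WW}. Indeed, let $\beta=(m,n)$. By \eqref{eq:dual}, $\Delta$ sends the class of $h$ in $\HH_0$ to that of $\sum_{w\in\mc D_\beta}\pi_\beta(T_w^\vee hT_w)$, and for $z\in\mc Z(\cH_\beta)$ we have
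$$
\sum_{w\in\mc D_\beta}\tau\big(z\,\pi_\beta(T_w^\vee hT_w)\big)=\tau\big(\mc N_\beta(z)h\big).
$$

\begin{proposition}\label{prop:split}
There is a canonical decomposition $\mc C\cong H_0(\mc C)\otimes\bC$ of Hopf algebras in $\mathsf K$, compatible with base change. In particular $\mc Z^\bullet\cong\uL_R\otimes H^\bullet(\bC^\vee)$ as algebras.
\end{proposition}

\begin{proof}
If $M$ is a projective module placed in degree zero, then morphisms $M\to X$ and $X\to M$ in $\mathsf K$ are the same as maps $M\to H_0(X)$ and $H_0(X)\to M$. As $H_0(\mc C)$ is free, its identity map gives morphisms $H_0(\mc C)\to\mc C\to H_0(\mc C)$. For the same reason both are Hopf morphisms. Commutative and cocommutative Hopf algebras in $\mathsf K$ form an additive category, in which addition is convolution and the direct sum is the tensor product. Its idempotents split because those of $\mathsf K$ do. So the retract $H_0(\mc C)$ has a canonical complement $\bC$. The last assertion follows from Theorem~\ref{thm:WW}.
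\end{proof}

To decompose $\bC$ further we use Eulerian idempotents \cite{Pa}, \cite[\S4.5]{Lo}. We recall the proof, since we need it in $\mathsf K$ and with control of the denominators. When $r!$ is invertible, $\Sym^rX$ denotes the image of the symmetrizer on $X^{\otimes r}$.

\begin{lemma}\label{lem:euler}
Let $\mc G=\bigoplus_{m\ge0}\mc G_m$ be a connected graded, commutative and cocommutative Hopf algebra in $\mathsf K$, and suppose $N!\in R^\times$. In the range $m\le N$ there is a canonical direct summand $P$ of $\mc G$, compatible with base change, such that multiplication gives an isomorphism of Hopf algebras $\Sym P\cong\mc G$ with $P$ primitive.
\end{lemma}

\begin{proof}
In this range the convolution logarithm $\epsilon=\log(\id)$ is defined. Put $\epsilon_r=\epsilon^{*r}/r!$, which vanishes on $\mc G_m$ for $m<r$. The convolution powers $\psi^j=\id^{*j}=\sum_{r=0}^Nj^r\epsilon_r$ are Hopf endomorphisms, and $\psi^i\psi^j=\psi^{ij}$. The Vandermonde determinant of $0,1,\dots,N$ is invertible, so we may compare coefficients of powers of $i$ and $j$. We find that the $\epsilon_r$ are orthogonal idempotents with sum $\id$, and that their images $\mc G^{(r)}$ form a grading for both the product and the coproduct. Since $\mc G^{(0)}=R$, the summand $P=\mc G^{(1)}$ is primitive.

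The iterated product and coproduct give maps $\mu_r:P^{\otimes r}\to\mc G^{(r)}$ and $\Delta_r:\mc G^{(r)}\to P^{\otimes r}$. We have $\mu_r\Delta_r=r!$ by the definition of $\epsilon_r$, and $\Delta_r\mu_r=\sum_{\sigma\in\fS_r}\sigma$ because $P$ is primitive. Hence $\Sym^rP\cong\mc G^{(r)}$.
\end{proof}

Dualizing gives $\mc G^\vee\cong\Sym(P^\vee)$ as algebras in the same range. Over a field, the projection to $P$ identifies $H_\bullet(P)$ with the space of indecomposables of $H_\bullet(\mc G)$.

\section{Cabling and the spanning theorem}\label{sec:cable}

In this section $R$ is an arbitrary commutative ring.

\subsection{The cabling maps}
Let $A$ be an algebra, and let $\sigma A^{\otimes m}$ be the regular bimodule of $A^{\otimes m}$ twisted by an $m$-cycle $\sigma$. There is a standard isomorphism in $\mathsf K$
\begin{equation}\label{eq:cycle}
C(A^{\otimes m},\sigma A^{\otimes m})\cong C(A).
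\end{equation}
To see it, let $Q$ be the bar resolution of $A$. Computing the left side with the resolution $Q^{\otimes m}$ gives $A\otimes_{A\otimes A^{\rm op}}(Q\otimes_A\cdots\otimes_AQ)$, and $Q\otimes_A\cdots\otimes_AQ$ is again a projective resolution of $A$.

\begin{definition}
Let $\beta=(b^m)$ and $c=w(s_1\cdots s_{m-1},\beta)$. The \emph{cabling map} is the composite
$$
\cab_{b,m}:\mc C_b\cong C(\cH_\beta,T_c\cH_\beta)\longrightarrow\mc C_{bm}
$$
of \eqref{eq:cycle} with the map induced by the inclusions into $\cH_{bm}$.
\end{definition}

For $b=1$, its image in homology is spanned by the class of $T_1\cdots T_{m-1}$ in degree zero.

\subsection{Norms of Jucys--Murphy elements}
The next lemma is a bimodule form of the relative projectivity results for Hecke algebras which go back to Du \cite{Du}.

\begin{lemma}\label{lem:norm}
Suppose $b\ge2$ and $\Phi_b(v)\in R^\times$. Then the multiplication map
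$$
\bigoplus_{0<j<b}\cH_b\otimes_{\cH_{(j,b-j)}}\cH_b\longrightarrow\cH_b
$$
is a split surjection of bimodules.
\end{lemma}

\begin{proof}
Let $L_1=1$ and $L_{i+1}=v^{-1}T_iL_iT_i$ be the Jucys--Murphy elements, and let $z_j$ be the $j$th elementary symmetric polynomial in $L_1,\dots,L_b$. Recall that $T_i$ commutes with $L_r$ for $r\ne i,i+1$. Induction on $\ell(w)$ therefore gives
$$
T_wL_1\cdots L_jT_w^\vee=L_{w(1)}\cdots L_{w(j)}\qquad(w\in\mc D_{(j,b-j)}).
$$
Thus $z_j=\mc N_{(j,b-j)}(L_1\cdots L_j)$. In view of \eqref{eq:casimir}, it suffices to show that $z_1,\dots,z_{b-1}$ generate the unit ideal of the central subalgebra $S=R[z_1,\dots,z_b]$.

Suppose they lie in a maximal ideal of $S$, and let $k$ be an algebraic closure of its residue field. Since $\cH_b$ is a faithful finitely generated $S$-module, $k\otimes_S\cH_b$ is a nonzero $\cH_{b,k}$-module. Let $u_1,\dots,u_b$ be the eigenvalues of $L_1,\dots,L_b$ on a common eigenvector. They are the residues of a standard tableau \cite[Chapter 3]{Mat}. So $u_1=1$, $u_2=v^{\pm1}$, and every $u_i$ is a power of $v$. The vanishing of $z_1,\dots,z_{b-1}$, together with $u_1=1$, gives $\prod_i(X-u_i)=X^b-1$. Hence $v$ generates the group of $b$th roots of unity in $k$. This means $\Phi_b(v)=0$ in $k$, a contradiction.
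\end{proof}

\subsection{The spanning theorem}
Set $\mc B=\{1\}\cup\{b\ge2\mid\Phi_b(v)\notin R^\times\}$.

\begin{theorem}\label{thm:span}
For $n\ge1$, the module $\HH_\bullet(\cH_n)$ is the sum of the images of
\begin{enumerate}
\item the maps $\HH_\bullet(\cH_{(r,n-r)})\to\HH_\bullet(\cH_n)$, for $0<r<n$;
\item the maps $\cab_{b,n/b}:\HH_\bullet(\cH_b)\to\HH_\bullet(\cH_n)$, for $b\in\mc B$ dividing $n$.
\end{enumerate}
\end{theorem}

The proof runs the cyclic shift argument of Geck and Pfeiffer on permutations of blocks. The reduction to such permutations is in the spirit of the theory of partial conjugation \cite{He}.

We use the following form of their theorem \cite[\S\S3.1--3.2]{GP}. Call $\sigma_2\sigma_1$ a \emph{shift} of $\sigma=\sigma_1\sigma_2$ if $\ell(\sigma)=\ell(\sigma_1)+\ell(\sigma_2)$. Every element of $\fS_d$ can be brought by a sequence of shifts to an element of minimal length in its class, and such an element is a Coxeter element of a standard parabolic subgroup. Moreover, any two Coxeter elements of $\fS_d$ are related by shifts. So we can always reach either an element of a proper standard parabolic subgroup or $s_1\cdots s_{d-1}$.

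\begin{proof}[Proof of Theorem~\ref{thm:span}]
Let $U$ be the sum of the images in (1) and (2). For a composition $\beta$ of $n$ and a minimal representative $w$ for $\fS_\beta\backslash\fS_n/\fS_\beta$, let $U(\beta,w)$ be the image of
$$
\HH_\bullet(\cH_\beta,\cH_\beta T_w\cH_\beta)\longrightarrow\HH_\bullet(\cH_n).
$$
As $\cH_n$ is the direct sum of these bimodules, $U(\beta)=\sum_wU(\beta,w)$ is the image of $\HH_\bullet(\cH_\beta,\cH_n)$. We prove that $U(\beta,w)\subset U$ by descending induction on the number $d$ of parts of $\beta$ and, for fixed $d$, by induction on $\ell(w)$. The case $\beta=(n)$ is the theorem.

\emph{Case 1: some part $b$ of $\beta$ is not in $\mc B$.}
Let $\gamma$ run over the compositions obtained by cutting this part in two. By Lemma~\ref{lem:norm}, the map $\bigoplus_\gamma\cH_\beta\otimes_{\cH_\gamma}\cH_\beta\to\cH_\beta$ is split surjective. Apply $\operatorname{Tor}^{\cH_\beta\otimes\cH_\beta^{\rm op}}(-,\cH_n)$ to it. Since $\cH_\beta$ is free over $\cH_\gamma$ on both sides, we get a surjection $\bigoplus_\gamma\HH_\bullet(\cH_\gamma,\cH_n)\to\HH_\bullet(\cH_\beta,\cH_n)$. Hence $U(\beta)\subset\sum_\gamma U(\gamma)\subset U$.

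\emph{Case 2: $w$ does not normalize $\fS_\beta$.}
Then $\fS_\beta\cap w\fS_\beta w^{-1}=\fS_\gamma$ for a proper refinement $\gamma$ of $\beta$. Moreover $\cH_\beta T_w\cH_\beta\cong\cH_\beta\otimes_{\cH_\gamma}M$, where $M$ is the $(\cH_\gamma,\cH_\beta)$-bimodule $T_w\cH_\beta$. The natural map
$$
\HH_\bullet(\cH_\gamma,M)\longrightarrow\HH_\bullet(\cH_\beta,\cH_\beta\otimes_{\cH_\gamma}M)
$$
is an isomorphism: this is clear for a free bimodule, and follows for $M$ by taking a free resolution. Hence $U(\beta,w)\subset U(\gamma)\subset U$.

\emph{Case 3: all parts of $\beta$ are in $\mc B$, and $w$ normalizes $\fS_\beta$.}
Then $w=w(\sigma,\beta)$ for some $\sigma\in\fS_d$ with $\sigma\beta=\beta$. Let $\sigma'=\sigma_2\sigma_1$ be a shift of $\sigma=\sigma_1\sigma_2$. Put $\beta'=\sigma_2\beta$, and write $w=w_1w_2$ as in \eqref{eq:block}, so that $T_w=T_{w_1}T_{w_2}$. Conjugation by $T_{w_2}$ takes the pair $(\cH_\beta,T_w\cH_\beta)$ to the pair $(\cH_{\beta'},T_{w_2}T_{w_1}\cH_{\beta'})$. Inner automorphisms act trivially on $\HH_\bullet(\cH_n)$. Therefore $U(\beta,w)$ is also the image of $\HH_\bullet(\cH_{\beta'},T_{w_2}T_{w_1}\cH_{\beta'})$.

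If $\ell(w_2w_1)<\ell(w)$, then $T_{w_2}T_{w_1}$ is a linear combination of elements $T_u$ with $\ell(u)<\ell(w)$. So $U(\beta,w)$ lies in the sum of the $U(\beta',u)$ with $\ell(u)<\ell(w)$, and we are done by induction. Otherwise $w'=w_2w_1=w(\sigma',\beta')$ has the same length as $w$, and $U(\beta,w)=U(\beta',w')$.

Repeating this step, we may assume that $\sigma$ lies in a proper standard parabolic subgroup of $\fS_d$ or equals $s_1\cdots s_{d-1}$. In the first situation $\cH_\beta$ and $T_w$ lie in a common $\cH_{(r,n-r)}$, and $U(\beta,w)$ is contained in an image of type (1). In the second, $\sigma\beta=\beta$ forces $\beta=(b^d)$ with $b\in\mc B$, and $U(\beta,w)$ is the image of $\cab_{b,d}$.
\end{proof}

\section{The Frobenius map over a local ring}\label{sec:local}

In this section $R$ is local, with residue field $k$ of characteristic $p\ge0$. The \emph{quantum characteristic} $e$ is the least integer $e\ge2$ with $1+v+\dots+v^{e-1}=0$ in $k$, or $\infty$ if there is none. Then $\mc B=\{1\}$ if $e=\infty$. Otherwise $\mc B=\{1,e\}$ if $p=0$, and $\mc B=\{1,e,ep,ep^2,\dots\}$ if $p>0$. By Nakayama's lemma, a morphism in $\mathsf K$ is an isomorphism as soon as it is a quasi-isomorphism over $k$.

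\begin{proposition}\label{prop:support}
For $n\ge1$, we have $\bC_n=0$ unless $e$ is finite and divides $n$.
\end{proposition}

\begin{proof}
We may assume $R=k$. The algebra $H_\bullet(\bC)$ is the quotient of $H_\bullet(\mc C)$ by the ideal generated by the classes of degree zero and positive rank. By Theorem~\ref{thm:span} and the K\"unneth formula, it is generated by the images of the maps $\cab_{b,m}$ with $1\ne b\in\mc B$. All such $b$ are multiples of $e$.
\end{proof}

Assume from now on that $e$ is finite, and put $E=\bC_e$. Then $\mc C_e=\HH_0(\cH_e)\oplus E$. Hence
\begin{equation}\label{eq:E}
H^\bullet(E^\vee)=\HH^{>0}(\cH_e),\qquad H_\bullet(k\otimes E)=\HH_{>0}(\cH_{e,k}).
\end{equation}
We call a rank $n$ \emph{small} if $p=0$ or $n<pe$. We write $X\langle n\rangle$ for a copy of $X$ placed in rank $n$.

\subsection{A dimension count}
The following lemma only assembles known results.

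\begin{lemma}\label{lem:count}
In every small rank and every degree, $H_\bullet(k\otimes\bC)$ has the same dimension as the free graded commutative algebra on $\bigoplus_{m\ge1}H_\bullet(k\otimes E)\langle em\rangle$.
\end{lemma}

\begin{proof}
The blocks of $\cH_{n,k}$ correspond to pairs $(\rho,d)$, where $\rho$ is an $e$-core and $n=|\rho|+ed$; see \cite[Chapter 5]{Mat}. The integer $d$ is the weight of the block. The algebra $\cH_{e,k}$ has one block $B$ of weight one, and its other blocks are matrix algebras. So $\HH_{>0}(B)=H_\bullet(k\otimes E)$. Also $\dim\HH_0(B)=e$, the number of hook partitions of $e$.

If $n$ is small, then $d!$ is invertible in $k$. In this case a block of weight $d$ is derived equivalent to $B^{\otimes d}\rtimes\fS_d$ by \cite{CK,CR,Ev}; see \cite[Corollary B]{EK} and the discussion following it. Thus the two algebras have the same Hochschild homology. For the wreath product, it is the space of $\fS_d$-coinvariants of $\bigoplus_{\sigma\in\fS_d}\HH_\bullet(B^{\otimes d},\sigma B^{\otimes d})$. By \eqref{eq:cycle}, each cycle of $\sigma$ contributes a tensor factor $\HH_\bullet(B)$, on which that cycle acts trivially. The result is the rank $ed$ part of the free graded commutative algebra on $\bigoplus_m\HH_\bullet(B)\langle em\rangle$; compare \cite{EO,No,ABL}.

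The generators of degree zero contribute $\prod_m(1-t^{em})^{-e}$ to the generating series, and the $e$-cores contribute $\prod_m(1-t^{em})^e/(1-t^m)$. The product of these two series is $\prod_m(1-t^m)^{-1}$, which is the series of $H_0(\mc C)$. Cancelling it by Proposition~\ref{prop:split} proves the lemma.
\end{proof}

\subsection{Identification of the generators}
By Proposition~\ref{prop:support}, we may apply Lemma~\ref{lem:euler} with $\mc G_m=\bC_{em}$. This gives $\bC\cong\Sym\big(\bigoplus_mP_{em}\big)$ in small ranks, where $P_{em}$ has rank $em$.

\begin{theorem}\label{thm:local}
If $em$ is small, then the composite
$$
\theta_m:E\longrightarrow\mc C_e\xrightarrow{\ \cab_{e,m}\ }\mc C_{em}\longrightarrow\bC_{em}\longrightarrow P_{em}
$$
is an isomorphism in $\mathsf K$. Consequently $\Psi$ extends, in small ranks, to a canonical multiplicative isomorphism
\begin{equation}\label{eq:local}
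\mc Z^\bullet\cong\uL_R\otimes H^\bullet\Big(\Sym\bigoplus_{m\ge1}E^\vee\langle em\rangle\Big).
\end{equation}
\end{theorem}

\begin{proof}
All the maps commute with base change, so for the first assertion we may assume $R=k$. The map $\HH_\bullet(\cH_{em})\to H_\bullet(P_{em})$ is surjective, and it kills decomposable classes and classes of degree zero. Since $em$ is small, the only elements of $\mc B$ dividing it are $1$ and $e$. Theorem~\ref{thm:span} therefore shows that $\theta_m$ is surjective on homology.

The dimensions of a free graded commutative algebra determine those of its space of generators, by induction on the rank. So Lemma~\ref{lem:count} gives $\dim H_a(P_{em})=\dim H_a(E)$ for all $a$, and $\theta_m$ is a quasi-isomorphism. Now \eqref{eq:local} follows from Proposition~\ref{prop:split} and the dual of Lemma~\ref{lem:euler}.
\end{proof}

We obtain an extension to all degrees of the basis $\{T_{w_\la}\}$ of the cocenter.

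\begin{corollary}\label{cor:basis}
Let $R=k$, and choose a homogeneous basis $\{\alpha_j\}$ of $\HH_{>0}(\cH_e)$. In small ranks, $\bigoplus_n\HH_\bullet(\cH_n)$ is the free graded commutative algebra on the classes $T_1\cdots T_{n-1}\in\HH_0(\cH_n)$, $n\ge1$, and $\cab_{e,m}(\alpha_j)$, $m\ge1$.
\end{corollary}

\begin{proof}
These classes generate by Theorem~\ref{thm:span}, and the dimensions agree by Lemma~\ref{lem:count}.
\end{proof}

The basis of $\HH^\bullet(\cH_n)$ dual to the monomials in these classes is the Geck--Rouquier basis in degree zero.

\begin{remark}\label{rem:sharp}
The isomorphism \eqref{eq:local} can fail in rank $pe$. Take $R=\mathbb F_p$ and $v=1$, so that $e=p$. On the summands $H^\bullet(\fS_n,\mathbb F_p)\subset\HH^\bullet(\mathbb F_p\fS_n)$, the product $\circ$ is the cross product followed by the transfer. Let $x\in H^\bullet(\fS_p,\mathbb F_p)$ be nonzero and of positive even degree. By Steenrod's construction, $x^{\times p}$ extends from $\fS_p^p$ to $\fS_p\wr(\Z/p)$. Its transfer is therefore divisible by $p$, so $x^{\circ p}=0$. On the right side of \eqref{eq:local}, the $p$th power of any nonzero element of rank $p$ and positive even degree is nonzero.
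\end{remark}

\section{The Frobenius map $\Psi^\bullet$}\label{sec:Psi}

\subsection{The generators of rank $e$}
Let $\zeta\in\C$ be a primitive $e$th root of unity, $e\ge2$, and let $\cO=\C[[v-\zeta]]$. Note that $\Phi_e(v)$ is a uniformizer of $\cO$.

\begin{proposition}\label{prop:ranke}
For $i\ge1$ we have $\HH^{2i-1}(\cH_{e,\cO})=0$ and
$$
\HH^{2i}(\cH_{e,\cO})\cong
\begin{cases}
\cO/(\Phi_e^2),&\text{if }(e-1)\mid i,\\
\cO/(\Phi_e),&\text{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
The algebra $\cH_{e,\cO}$ is the product of some matrix algebras over $\cO$ and the block $B$ of weight one. Put $s=e-1$. We first show that, for some uniformizer $\varpi$ of $\cO$, the block $B$ is derived equivalent to
\begin{equation}\label{eq:star}
B'=D\rtimes G,\qquad D=\cO[x]/(f),\qquad f=x^e-\varpi x,
\end{equation}
where the group $G$ of $s$th roots of unity acts by scaling $x$. For $e=2$, take $x=T_1+1$ and $\varpi=v+1$.

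Let $e\ge3$. The reduction $\C\otimes_\cO B$ is Morita equivalent to the zigzag algebra of type $A_s$ (see \cite[\S1]{EK}), that is, to the Brauer tree algebra of a line with $s$ edges and multiplicity one. By \cite[Theorem 4.2]{Ri1}, it is derived equivalent to the path algebra of the oriented cycle with $s$ vertices modulo the paths of length $e$. A tilting complex lifts to $\cO$, and the endomorphism algebra of the lift is an $\cO$-free lift of the original one \cite{Ri2}. So $B$ is derived equivalent to an $\cO$-free lift $B'$ of this truncated path algebra. The algebras $B$ and $B'$ have the same Hochschild cohomology algebra, and in particular the same center \cite{Ri3}.

Lift the vertex idempotents $1_j$, $j\in\Z/s$, and the arrows to $B'$, and let $x$ be the sum of the arrows. The elements $x^r1_j$ with $0\le r\le s$ form a basis of $B'$. Since $s\ge2$, the module $1_{j+1}B'1_j$ is spanned by $x1_j$. Hence $x^e1_j=\varpi_jx1_j$ for some nonunit $\varpi_j\in\cO$. Computing $x^{e+1}1_j$ in two ways gives $\varpi_jx^21_j=\varpi_{j+1}x^21_j$, so all $\varpi_j$ have a common value $\varpi$. Identifying $\bigoplus_j\cO1_j$ with the group algebra of $G$, we obtain \eqref{eq:star}.

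To find the valuation of $\varpi$, observe that $\mc Z(B')$ is spanned by $1$ and the elements $c_j=(x^s-\varpi)1_j$, which satisfy $c_j^2=-\varpi c_j$. So any two $\cO$-algebra maps $\mc Z(B)\to\cO$ are congruent modulo $\varpi$. The trivial and sign representations both belong to $B$. The difference of their values on the central element $L_1+\dots+L_e$ is
$$
(1-v^{1-e})(1+v+\dots+v^{e-1}),
$$
which is a uniformizer. Thus $\varpi$ is a uniformizer too.

Now $\HH^\bullet(B')=\bigoplus_{g\in G}\HH^\bullet(D,Dg)^G$. We use the $2$-periodic resolution of $D$ by copies of $D\otimes D=\cO[x,x']/(f(x),f(x'))$, whose differentials are alternately $x-x'$ and $(f(x)-f(x'))/(x-x')$. For $g\ne1$ we have $f(gx)=gf(x)$, so $\HH^\bullet(D,Dg)$ is the cohomology of
$$
D\xrightarrow{(1-g)x}D\xrightarrow{\ f/x\ }D\xrightarrow{(1-g)x}D\longrightarrow\cdots,
$$
which vanishes in positive degrees. For $g=1$ the differentials are alternately $0$ and $f'$. As $f$ is separable over the fraction field of $\cO$, the odd cohomology vanishes, and $\HH^{2i}(D)=D/(f')$.

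Grade $D$ by $\Z/s$, with $x$ in grade $1$. The generator of the $2i$th term of the resolution has grade $ie\equiv i$. So the $G$-invariants of $\HH^{2i}(D)$ form the part of $D/(f')$ of grade $i$. Finally $xf'-ef=s\varpi x$, and therefore
$$
D/(f')=\cO[x]/(ex^s-\varpi,\ \varpi x)=\cO/(\varpi^2)\ \oplus\ \bigoplus_{r=1}^{s-1}\big(\cO/(\varpi)\big)x^r .
$$
This gives the stated groups.
\end{proof}

\subsection{The main theorem}
Let $\Omega_R=\uL_R[\xi_{n,i},y_{n,i}\mid n\ge2,\ i\ge1]$ be the free graded commutative $\uL_R$-algebra on variables $\xi_{n,i}$ and $y_{n,i}$ of rank $n$ and of degrees $2i-1$ and $2i$. The element $\um_\la$ has rank $|\la|$ and degree zero. We give $\Omega_R$ the $\uL_R$-linear derivation
$$
d\xi_{n,i}=\delta_{n,i}\,y_{n,i},\qquad dy_{n,i}=0,
$$
with $\delta_{n,i}$ as in \eqref{eq:delta}. Put $\cA=\Q[v,v^{-1}]$.

\begin{theorem}\label{thm:main}
Over $\cA$, there is a rank preserving homotopy equivalence $\mc C^\vee\to\Omega_\cA$ which is multiplicative up to homotopy. For every commutative $\Q$-algebra $R$ and every $v\in R^\times$, it induces an isomorphism of bigraded algebras
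$$
\Psi^\bullet:\mc Z^\bullet_R\longrightarrow H^\bullet(\Omega_R),
$$
natural in $(R,v)$, such that $\Psi^\bullet(f_\la^*)=\um_\la$ for all partitions $\la$.
\end{theorem}

\begin{proof}
We work over $\cA$. Proposition~\ref{prop:split} and Lemma~\ref{lem:euler} give an isomorphism of algebras in the homotopy category
\begin{equation}\label{eq:global}
\mc C^\vee\cong\uL_\cA\otimes\Sym\Big(\bigoplus_{n\ge1}P_n^\vee\Big),
\end{equation}
which takes $f_\la^*$ to $\um_\la$. It remains to identify $P_n^\vee$.

The $\cA$-modules $H^a(P_n^\vee)$ are finitely generated. They are therefore determined by their base changes to the flat $\cA$-algebras $\cO=\C[[v-\zeta]]$, $\zeta\in\C^\times$. By Proposition~\ref{prop:support}, $\cO\otimes P_n=0$ unless $\zeta$ is a root of unity whose order $e\ge2$ divides $n$. In that case $\cO\otimes P_n\cong E$ by Theorem~\ref{thm:local}. The cohomology of $E^\vee$ is given by \eqref{eq:E} and Proposition~\ref{prop:ranke}. Since $(v^n-1)/(v-1)$ is the product of the $\Phi_e$ over the divisors $e\ge2$ of $n$, we conclude that $P_1=0$ and that for $n\ge2$
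$$
H^0(P_n^\vee)=H^{2i-1}(P_n^\vee)=0,\qquad H^{2i}(P_n^\vee)\cong\cA/(\delta_{n,i})\qquad(i\ge1).
$$

Over a principal ideal domain, a complex of free modules is determined up to homotopy by its cohomology. So we can choose homotopy equivalences
$$
P_n^\vee\simeq\bigoplus_{i\ge1}\big(\cA\,\xi_{n,i}\xrightarrow{\ \delta_{n,i}\ }\cA\,y_{n,i}\big).
$$
Substituting them into \eqref{eq:global} proves the first assertion. Homotopies are preserved by any base change, and the Hochschild cochain complex of $\cH_{n,R}$ is $R\otimes_\cA\mc C_n^\vee$, compatibly with the product. The second assertion follows by taking cohomology.
\end{proof}

\subsection{Specializations}
Over a field, each $\delta_{n,i}$ is either zero or invertible. When it is invertible, the subalgebra generated by $\xi_{n,i}$ and $y_{n,i}$ has no cohomology apart from the constants. This gives the following.

\begin{corollary}\label{cor:field}
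Let $k$ be a field of characteristic zero and $v\in k^\times$. If $v$ has finite order $e\ge2$, then
$$
\mc Z_k^\bullet\cong\uL_k[\xi_{em,i},\,y_{em,i}\mid m,i\ge1]
$$
is free over $\uL_k$ on one generator for each positive degree and each positive rank divisible by $e$. Otherwise $\mc Z_k^\bullet\cong\uL_k$.
\end{corollary}

At the other extreme we may take $R=\cA$. For $e\ge2$ define
$$
F(t)=\prod_{n\ge1}\frac1{1-t^n},\qquad
F_{e,r}(t,z)=F(t)\prod_{m,j\ge1}\frac{1+t^{em}z^{2rj-1}}{1-t^{em}z^{2rj}} .
$$

\begin{corollary}\label{cor:generic}
For $a\ge1$, the module $\HH^a(\cH_{n,\cA})$ is a direct sum of copies of $\cA/(\Phi_e)$ and $\cA/(\Phi_e^2)$ with $2\le e\le n$. Their multiplicities are the coefficients of $t^nz^a$ in
$$
\frac{z}{1+z}\,(F_{e,1}-F_{e,e-1})\qquad\text{and}\qquad\frac{z}{1+z}\,(F_{e,e-1}-F),
$$
respectively.
\end{corollary}

\begin{proof}
Only the primes $\Phi_e$ with $2\le e\le n$ can occur, so we localize at one of them. Say that a two-term complex $\cA\to\cA$ has exponent $r$ if its differential has valuation $r$. The subalgebra generated by $\xi_{m,i}$ and $y_{m,i}$ is the sum of the constants and of two-term complexes, whose exponent is the valuation of $\delta_{m,i}$. This valuation is at most $2$. The tensor product of two-term complexes of exponents $r\le r'$ is a sum of two complexes of exponent $r$.

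Hence $\Omega_\cA$ is the sum of $\uL_\cA$ and of two-term complexes of exponent at most $2$. Together with $\uL_\cA$, those of exponent at least $r$ make up the subalgebra on the variables with $\Phi_e^r\mid\delta_{m,i}$. This subalgebra has generating series $F_{e,1}$ for $r=1$, and $F_{e,e-1}$ for $r=2$. A two-term complex with cohomology in degree $a$ contributes $z^{a-1}+z^a$ to these series, and the formulas follow.
\end{proof}

\begin{example}
For $n=2$ we get $\HH^{2i}(\cH_{2,\cA})\cong\cA/(v+1)^2$, and $(v+1)^2$ is indeed the discriminant of the quadratic relation. For every $n$ we get $\HH^1(\cH_{n,\cA})=0$ and
$$
\HH^2(\cH_{n,\cA})\cong\bigoplus_{m=2}^n\big(\cA/(\delta_{m,1})\big)^{\oplus|\mc P_{n-m}|}.
$$
At $v=1$, the polynomial $\delta_{m,1}$ takes the value $m$ for odd $m$ and $2m$ for even $m$. So $\prod_m\delta_{m,1}(1)^{|\mc P_{n-m}|}$ is the product, over the conjugacy classes of $\fS_n$, of the orders of the abelianized centralizers. This is the order of the finite group $\HH^2(\Z\fS_n)$.
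\end{example}

\end{document}
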